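\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\renewcommand{\P}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\DG}{D^{\mathrm G}}
\newcommand{\DR}{D^{\mathrm R}}
\newcommand{\kG}{\kappa^{\mathrm G}}
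\newcommand{\kR}{\kappa^{\mathrm R}}
\newcommand{\bn}[1]{\Big\lVert #1\Big\rVert}

\begin{document}

\title[Necessity of decoupling for stochastic integration]{Stochastic integration in quasi-Banach spaces: necessity of decoupling and sharp bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cioica-Licht, Cox and Veraar constructed an It\^o integral in quasi-Banach spaces that satisfy the decoupling inequality for tangent sequences. We show that this sufficient condition is also necessary, and that it only has to be tested on Paley--Walsh martingales. Both facts are new for Banach spaces as well, where they answer questions of Cox and Veraar and of Cox and Geiss. For Banach spaces we also identify the condition with Garling's property $\mathrm{UMD}^-$. Quantitatively, the one-sided Burkholder--Davis--Gundy inequality with constant $\beta\ge2$ implies decoupling with constant $\exp(C\beta^2\log\beta)$. We construct finite-dimensional Banach lattices which show that this bound is optimal up to the value of $C$.
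\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper we determine the quasi-Banach spaces in which the stochastic integration theory of Cioica-Licht, Cox and Veraar~\cite{CCV} is valid. Let $E$ be a separable $r$-Banach space, $0<r\le1$, and let $W_H$ be a cylindrical Brownian motion. The main result of~\cite{CCV} (Theorems~5.13 and~5.16 there) says that every adapted random element $R$ of the space $\gamma(L^2(0,T;H),E)$ of $\gamma$-radonifying operators has a stochastic integral $R\cdot W_H$, and that the one-sided Burkholder--Davis--Gundy inequality
\begin{equation}\label{eq:BDG}
\E\sup_{t\in[0,T]}\|R\cdot W_H(t)\|^p\le B^p\,\E\|R\|^p_{\gamma(L^2(0,T;H),E)}
\end{equation}
holds for $0<p<\infty$. Its hypothesis is that $E$ satisfies the \emph{decoupling inequality}
\begin{equation}\label{eq:dec}
\E\bn{\sum_{n=1}^N d_n}^p\le D^p\,\E\bn{\sum_{n=1}^N e_n}^p
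\end{equation}
for every adapted sequence $(d_n)$ and its decoupled tangent sequence $(e_n)$.

This hypothesis appears to ask for much more than is needed. In~\eqref{eq:BDG} only conditionally Gaussian increments occur, while~\eqref{eq:dec} concerns arbitrary conditional laws. We prove that the two inequalities are nevertheless equivalent. In fact, \eqref{eq:dec} holds for all $p$ as soon as the integral with respect to one real Brownian motion is continuous from $L^\infty(\Omega;\gamma(L^2(0,1),E))$ to $L^0(\Omega;E)$. It also suffices to know~\eqref{eq:dec} for Paley--Walsh martingales and a single $p$. The full list of equivalent conditions is given in Theorem~\ref{thm:main}.

We also find the optimal relation between the constants. Let $B_p(E)$ and $D_p(E)$ be the least constants in~\eqref{eq:BDG} and~\eqref{eq:dec}. Theorems~\ref{thm:main} and~\ref{thm:sharp} show that for all large $\beta$,
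\begin{equation}\label{eq:extremal}
\log\,\sup\big\{D_p(E)\colon B_p(E)\le\beta\big\}\eqsim_{p,r}\beta^2\log\beta ,
\end{equation}
where the supremum runs over all separable $r$-Banach spaces. The same is true if $B_p(E)$ is replaced by the decoupling constant for Paley--Walsh martingales. In particular, the equivalence does not hold with any polynomial bound.

The main difficulty is that decoupling does not commute with blocking. A general increment can be written as a sum of many dyadic or Gaussian increments, but decoupling these one at a time does not produce a decoupled copy of their sum; see the discussion in~\cite[Section~1]{CG}. We therefore do not expand the increments. At each step we draw two independent samples, and a Gaussian variable decides which of them continues the sequence and which becomes the decoupled copy. The resulting inequality contains the quantity to be estimated on both sides, and we show that it can be absorbed. Neither convexity nor duality is used.

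The use of decoupling in vector-valued stochastic integration goes back to Garling~\cite{Gar86} and McConnell~\cite{McC}, see also~\cite{KW,NVW}. Two-sided estimates characterize the UMD spaces; a recent version for tail estimates is in~\cite{BY}. The one-sided inequality~\eqref{eq:dec} was studied by Cox and Veraar~\cite{CV07,CV11}, who proved that it does not depend on $p$ and derived~\eqref{eq:BDG} from it in Banach spaces. The work closest to ours is that of Cox and Geiss~\cite{CG}. They showed that, in Banach spaces, \eqref{eq:BDG} is equivalent to~\eqref{eq:dec} \emph{for Paley--Walsh martingales}; see also~\cite{Ver}. Whether this special case implies the general one was asked in~\cite[Problem~8]{CV07} and again in~\cite[(P2)]{CG}. The same question for Garling's randomized property $\mathrm{UMD}^-$ from~\cite{Gar90} is~\cite[Problem~7]{CV07}. We answer both in the affirmative. For recent progress on the opposite property $\mathrm{UMD}^+$ we refer to~\cite{vN}.

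The paper is organized as follows. Section~\ref{sec:prelim} contains definitions and standard reductions. In Section~\ref{sec:extra} we show that Gaussian decoupling in $r$-Banach spaces does not depend on $p$, a point left open in~\cite[Remark~5.10]{CCV}. Section~\ref{sec:rand} contains the key step, a two-sided comparison of the randomized sums of a sequence and of its decoupled version. The main theorem is proved in Section~\ref{sec:main} and its optimality in Section~\ref{sec:sharp}. The appendix collects the scalar inequalities and a combinatorial lemma needed for the optimality.

\smallskip
\noindent\textbf{Notation.}
Throughout, $E\ne\{0\}$ is a separable real $r$-Banach space, so that $\|x+y\|^r\le\|x\|^r+\|y\|^r$. By the Aoki--Rolewicz theorem this covers all separable quasi-Banach spaces up to renorming. We fix $p\in(0,\infty)$, put $\rho=\min\{p,r\}$, and write $\|\cdot\|_p$ for the quasi-norm of $L^p(\Omega;E)$, which is a $\rho$-norm. The constants implied by $\lesssim$, $\gtrsim$ and $\eqsim$ depend only on $p$ and $r$, unless we say otherwise. We write $(\eps_n)$ for a Rademacher sequence that is independent of all other random variables under consideration, and $(\gamma_n)$ for a sequence of independent standard Gaussian variables. Finally, $\xi_{<n}$ stands for $(\xi_1,\dots,\xi_{n-1})$.

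\section{Preliminaries}\label{sec:prelim}

\subsection{Random sums}

By the Kahane--Khintchine inequalities~\cite[Theorem~2.16]{CCV}, all $L^p$-quasi-norms of a Rademacher or Gaussian sum in $E$ are equivalent, with constants depending only on $r$ and the exponents. We also need the well-known contraction principle, whose proof we recall.

\begin{lemma}\label{lem:contr}
For $x_1,\dots,x_N\in E$ and $a_1,\dots,a_N\in[-1,1]$,
\[
\bn{\sum_n\eps_na_nx_n}_p\lesssim\bn{\sum_n\eps_nx_n}_p .
\]
The same holds with $(\gamma_n)$ in place of $(\eps_n)$.
\end{lemma}

\begin{proof}
If all $a_n\in\{0,1\}$, write $2a_n=1+(2a_n-1)$ and use that $((2a_n-1)\eps_n)$ is a Rademacher sequence. In general we may assume $a_n\ge0$ by symmetry. We expand $a_n=\sum_{j\ge1}2^{-j}a_{n,j}$ with $a_{n,j}\in\{0,1\}$ and use the $\rho$-triangle inequality. The Gaussian case follows by conditioning on $(|\gamma_n|)$.
\end{proof}

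\subsection{Decoupled tangent sequences}

Let $(d_n)_{n=1}^N\subseteq L^p(\Omega;E)$ be adapted to a filtration $(\cG_n)_{n\ge0}$, and let $\mu_n$ be the conditional law of $d_n$ given $\cG_{n-1}$. A sequence $(e_n)_{n=1}^N$ is a \emph{decoupled tangent sequence} of $(d_n)$ if, conditionally on $\cG_\infty$, the $e_n$ are independent with laws $\mu_n$.

\begin{definition}
We write $D_p(E)\in[1,\infty]$ for the least constant such that~\eqref{eq:dec} holds for all such pairs. The space $E$ \emph{satisfies the decoupling inequality} if $D_p(E)<\infty$ for all $p\in(0,\infty)$.
\end{definition}

Let $\xi_1,\xi_1',\dots,\xi_N,\xi_N'$ be independent and identically distributed with values in some measurable space, and let the $F_n$ be measurable and $E$-valued. We call
\begin{equation}\label{eq:standard}
d_n=F_n(\xi_{<n},\xi_n),\qquad e_n=F_n(\xi_{<n},\xi_n'),\qquad 1\le n\le N,
\end{equation}
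a \emph{standard pair} if these variables belong to $L^p(\Omega;E)$. The next lemma is essentially due to Montgomery-Smith~\cite{MS}. It reduces inequalities between $p$-th moments to standard pairs.

\begin{lemma}\label{lem:standard}
The joint law of an adapted sequence in $L^p(\Omega;E)$ and its decoupled tangent sequence is a mixture of laws of standard pairs.
\end{lemma}

\begin{proof}
Put $Z_0=\mu_1$ and $Z_n=(d_n,\mu_{n+1})$, where $\mu_{N+1}$ is any fixed law. These variables take values in Polish spaces. Every probability kernel into a Polish space can be realized as a measurable function of its argument and of a uniform random variable~\cite[Lemma~3.22]{Kal}. Hence, without changing the law of $Z=(Z_n)$, we may assume that $Z_n=\Psi_n(Z_0,\dots,Z_{n-1},\xi_n)$, where the $\xi_n$ are uniform and $Z_0,\xi_1,\dots,\xi_N$ are independent.

Originally $\mu_n$ is measurable for $\sigma(Z_0,\dots,Z_{n-1})\subseteq\cG_{n-1}$, so it is also the conditional law of $d_n$ given $Z_0,\dots,Z_{n-1}$. Let $(\xi_n')$ be further independent uniform variables. Given $Z$, the first coordinates of $\Psi_n(Z_0,\dots,Z_{n-1},\xi_n')$ are independent with laws $\mu_n$, just as the $e_n$ are. It remains to condition on $Z_0$.
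\end{proof}

\subsection{Gaussian and Rademacher transforms}

Let $(\eta_n)_{n=1}^N$ be a Gaussian or a Rademacher sequence such that $\eta_n$ is $\cG_n$-measurable and independent of $\cG_{n-1}$. Let $v_n\in L^p(\Omega;E)$ be $\cG_{n-1}$-measurable, and let $(\eta_n')$ be a copy of $(\eta_n)$ that is independent of $\cG_N$. We put
\[
f_n=\sum_{k\le n}\eta_kv_k,\qquad f_n'=\sum_{k\le n}\eta_k'v_k,\qquad f^*=\max_{n\le N}\|f_n\|,
\]
and call $f$ a \emph{Gaussian} or a \emph{Rademacher transform}. Expectation with respect to $(\eta_n')$ is denoted by $\E'$. A transform is \emph{simple} if each $v_n$ is a Borel function of $\eta_{<n}$ with finitely many values. Thus the simple Rademacher transforms are the Paley--Walsh martingales starting at zero.

\begin{definition}
We write $\DG_p(E)$ and $\DR_p(E)$ for the least constant $C$ such that $\|f_N\|_p\le C\|f_N'\|_p$ for all simple Gaussian transforms and for all simple Rademacher transforms, respectively.
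\end{definition}

\begin{remark}\label{rem:simple}
An estimate $\|f_N\|_p\le C\|f'_N\|_p$ or $\|f^*\|_p\le C\|f'_N\|_p$ for simple transforms extends to all transforms of the same kind. Indeed, by approximation in $L^p$ we may assume that each $v_n$ has finitely many values. By~\cite[Lemma~3.22]{Kal} the joint law of $(v_n,\eta_n)_n$ can be realized with $v_n$ a function of $\eta_{<n}$ and $U_1,\dots,U_n$, where the $U_n$ are independent uniform variables that are independent of $(\eta_n)$. Now condition on $(U_n)$.
\end{remark}

\begin{lemma}\label{lem:easy}
We have $1\le\DG_p(E)\le\DR_p(E)\le D_p(E)$.
\end{lemma}

\begin{proof}
The first inequality is the case $N=1$. The last holds because $(\eta_n'v_n)$ is a decoupled tangent sequence of $(\eta_nv_n)$. For the second, let the $v_n$ be bounded continuous functions with values in a finite-dimensional subspace of $E$. Replace each $\gamma_n$ and each $\gamma_n'$ by a normalized sum of $M$ independent signs. This gives a simple Rademacher transform and its decoupled version. By the central limit theorem and uniform integrability, their $p$-th moments converge to the Gaussian ones as $M\to\infty$. The coefficients of a simple Gaussian transform are $L^p$-limits of such $v_n$.
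\end{proof}

\subsection{The stochastic integral}

We use the setting of~\cite[Section~5]{CCV}. Thus $H$ is a separable Hilbert space, $\F=(\cF_t)_{t\in[0,T]}$ is a normal filtration, and $W_H$ is an $L^2(0,T;H)$-isonormal process such that $W_H(h)$ is $\cF_t$-measurable and independent of $\cF_s$ whenever $h$ is supported in $[s,t]$. An \emph{adapted elementary process} and its integral have the form
\[
\Phi=\sum_{j,k}\one_{(t_{j-1},t_j]}\,h_k\otimes X_{j,k},\qquad
\Phi\cdot W_H(t)=\sum_{j,k}W_H(\one_{(t_{j-1},t_j]\cap[0,t]}\otimes h_k)X_{j,k}.
\]
Here the sums are finite, the $h_k$ are orthonormal, and $X_{j,k}$ is an $\cF_{t_{j-1}}$-measurable random variable with finitely many values in $E$. We write $R_\Phi$ for the random operator $h\mapsto\int_0^T\Phi(t)h(t)\,\mathrm dt$. For $0\le p<\infty$ these operators are dense in the space $L^p_\F(\Omega;\gamma(L^2(0,T;H),E))$ of adapted integrands~\cite[Lemma~5.12]{CCV}.

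If the pairs $(j,k)$ are ordered lexicographically, then $\Phi\cdot W_H(T)$ is the final value $f_N$ of a Gaussian transform with coefficients $(t_j-t_{j-1})^{1/2}X_{j,k}$. The only property of the $\gamma$-norm that we need is the pointwise equivalence
\begin{equation}\label{eq:gamma}
\|R_\Phi\|_{\gamma(L^2(0,T;H),E)}\eqsim(\E'\|f_N'\|^p)^{1/p}\eqsim\E'\|f_N'\|,
\end{equation}
which follows from~\cite[Proposition~3.2 and Theorem~2.16]{CCV}. Conversely, every simple Gaussian transform can be realized as $\Phi\cdot W(1)$, where $W$ is a real Brownian motion with its augmented natural filtration. For this take $t_n=n/N$, $\gamma_n=\sqrt N(W(t_n)-W(t_{n-1}))$ and $X_n=\sqrt N v_n$.

\begin{definition}
We write $B_p(E)$ for the least constant such that~\eqref{eq:BDG} holds with $R=R_\Phi$ for all $T$, $H$, $\F$, $W_H$ and all adapted elementary processes $\Phi$.
\end{definition}

\section{Extrapolation}\label{sec:extra}

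In this section we reduce the constants $B_p(E)$, $\DG_p(E)$ and $\DR_p(E)$ to a condition that does not involve $p$. The method is the stopping time technique of~\cite{BG}; closely related arguments appear in~\cite{CG,CV11,Ver}.

\begin{definition}
Let $\kG(E)$ be the infimum of all $\kappa\ge1$ such that $\P(\|f_N\|>\kappa)\le\frac12$ for every simple Gaussian transform with $\E'\|f_N'\|\le1$ everywhere. Define $\kR(E)$ in the same way using simple Rademacher transforms.
\end{definition}

\begin{proposition}\label{prop:extra}
Every Gaussian transform satisfies $\|f^*\|_p\lesssim\kG(E)\|f_N'\|_p$, and every Rademacher transform satisfies $\|f^*\|_p\lesssim\kR(E)\|f_N'\|_p$.
\end{proposition}

\begin{proof}
We treat both cases together. Let $\kappa$ be admissible in the definition above. By Remark~\ref{rem:simple} we may assume that $f$ is simple. Put $\sigma_n=\E'\|f_n'\|$, which is a function of $\eta_{<n}$. By Lemma~\ref{lem:contr} there is a $c\ge1$, depending only on $r$, such that
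\begin{equation}\label{eq:subsum}
\E'\bn{\sum_{k\in I}\eta_k'v_k}\le c\,\sigma_n\quad\text{for }I\subseteq\{1,\dots,n\},\qquad
\max_{k\le n}\|v_k\|\le c\,\sigma_n .
\end{equation}

\emph{Step 1.} We show that $\|f^*\|_{2p}\lesssim\kappa$ if $\sigma_N\le1$ everywhere. Let $\tau_0=0$ and
\[
\tau_i=\min\{n>\tau_{i-1}\colon\|f_n-f_{\tau_{i-1}}\|>c\kappa\},\qquad\min\emptyset=\infty .
\]
On $\{\tau_{i-1}=k\}$ fix $\eta_1,\dots,\eta_k$. By~\eqref{eq:subsum}, the definition of $\kappa$ applies to the simple transform $c^{-1}\sum_{n>k}\one_{\{n\le\tau_i\}}\eta_nv_n$. By induction, $\P(\tau_i<\infty)\le2^{-i}$. If $\tau_i=\infty$ and all increments of $f$ have quasi-norm at most $c$, then $(f^*)^r\le2i(c\kappa)^r$. Therefore
\begin{equation}\label{eq:tail}
\P\big(f^*>(2i)^{1/r}c\kappa\big)\le2^{-i}+\P\big(\max_n\|\eta_nv_n\|>c\big).
\end{equation}
In the Rademacher case the last term vanishes by~\eqref{eq:subsum}. In the Gaussian case write $\eta_n=M^{-1/2}\sum_{l=1}^M\gamma_{n,l}$ and apply~\eqref{eq:tail} to the resulting transform with $NM$ steps. This leaves $\sigma_N$ unchanged and does not decrease $f^*$. The last term becomes at most $NM\,\P(|\gamma_1|>\sqrt M)$, which tends to zero as $M\to\infty$. So in both cases~\eqref{eq:tail} holds without its last term, and the claim follows.

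\emph{Step 2.} In general put $\sigma_n^*=\max_{k\le n}\sigma_k$ and $\sigma=\sigma_N^*\le c\,\sigma_N$. For $l\in\Z$ let $f^{(l)}$ be the transform with coefficients $\one_{\{2^{l-1}<\sigma_n^*\le2^l\}}v_n$. By~\eqref{eq:subsum} we have $f=\sum_lf^{(l)}$ and $\E'\|(f^{(l)})'_N\|\le c2^l$. The event that $n$ is the first index with $\sigma_n^*>2^{l-1}$ depends only on $\eta_{<n}$. Fixing these variables and using Step~1 gives
\[
\E\big[(f^{(l)*})^{2p}\big]\lesssim\kappa^{2p}\,2^{2lp}\,\P(\sigma>2^{l-1}).
\]
Hence $Y=\sup_l2^{-l/2}f^{(l)*}$ satisfies
\[
\E Y^{2p}\lesssim\kappa^{2p}\sum_l2^{lp}\,\P(\sigma>2^{l-1})\lesssim\kappa^{2p}\,\E\sigma^p .
\]
Since $f^{(l)}=0$ unless $2^{l-1}<\sigma$, the $r$-triangle inequality gives $f^*\lesssim Y\sigma^{1/2}$. By the Cauchy--Schwarz and Kahane--Khintchine inequalities,
\[
\E(f^*)^p\lesssim\kappa^p\,\E\sigma^p\lesssim\kappa^p\|f_N'\|_p^p.\qedhere
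\]
\end{proof}

\begin{corollary}\label{cor:extra}
We have $B_p(E)\eqsim\DG_p(E)\eqsim\kG(E)$ and $\DR_p(E)\eqsim\kR(E)$.
\end{corollary}

\begin{proof}
The Chebyshev and Kahane--Khintchine inequalities give $\kG(E)\lesssim\DG_p(E)$ and $\kR(E)\lesssim\DR_p(E)$. Proposition~\ref{prop:extra} gives the reverse estimates. Since simple Gaussian transforms are stochastic integrals, \eqref{eq:gamma} yields $\DG_p(E)\lesssim B_p(E)$. Finally, write an adapted elementary process on finer and finer partitions. Proposition~\ref{prop:extra}, \eqref{eq:gamma}, path continuity and Fatou's lemma then show that $B_p(E)\lesssim\kG(E)$.
\end{proof}

\section{Decoupling I: randomized sums}\label{sec:rand}

In this section we show that Gaussian decoupling makes the randomized sums of a sequence and of its decoupled version comparable in both directions.

\smallskip
\noindent\textbf{Notation.}
Throughout this section we assume that $\beta:=\DG_p(E)<\infty$. For $u\ge0$ we write $(\delta_n^u)$ for independent $\{0,1\}$-valued random variables with mean $2^{-u}$ that are independent of everything else. The product of independent sequences $(\delta^u_n)$ and $(\delta^s_n)$ has the law of $(\delta_n^{u+s})$. We define $t_u\ge0$ by $\P(|\gamma_1|>t_u)=2^{-u}$. Then $t_u\le\sqrt{2u}$ for all $u\ge0$, and $t_u\gtrsim\sqrt u$ for $u\ge1$.

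\subsection{Thinning of random sums}

In the next two lemmas $x_1,\dots,x_N\in L^p(\Omega;E)$ are independent of all scalar multipliers. The first lemma is a quantitative substitute for finite cotype. Its proof adapts the martingale with which Garling~\cite{Gar90} showed that $c_0$ fails $\mathrm{UMD}^-$.

\begin{lemma}\label{lem:thin}
There is an integer $1\le m\lesssim\beta^2$ such that for all $N$ and $x_1,\dots,x_N$,
\[
\bn{\sum_n\delta_n^m\eps_nx_n}_p\le\frac12\bn{\sum_n\eps_nx_n}_p .
\]
\end{lemma}

\begin{proof}
By conditioning we may assume that the $x_n$ are deterministic. Let $m\in\N$, let $(\chi_{n,i})_{n\le N,\,i\le m}$ be independent signs that are independent of $(\gamma_i)$, and put $\zeta_i=\operatorname{sgn}\gamma_i$. Define
\[
b_{n,i}=\chi_{n,i}\one_{\{\chi_{n,l}=\zeta_l\text{ for all }l<i\}},\qquad v_i=\sum_nb_{n,i}\eps_nx_n .
\]
Then $f_m=\sum_{i\le m}\gamma_iv_i$ is a Gaussian transform, where $\cG_0$ is generated by $\chi$ and $\eps$.

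Let $\delta_n$ be the indicator of the event that $\chi_{n,i}=\zeta_i$ for all $i\le m$. The sequence $(\delta_n)$ has the law of $(\delta_n^m)$ and is independent of $(\gamma,\eps)$. If $\delta_n=1$, then the coefficient of $\eps_nx_n$ in $f_m$ is $\sum_i|\gamma_i|$. Lemma~\ref{lem:contr}, applied conditionally on $(\gamma,\chi)$, gives
\[
\|f_m\|_p\gtrsim\bn{\sum_{i\le m}|\gamma_i|}_p\bn{\sum_n\delta_n\eps_nx_n}_p\gtrsim m\bn{\sum_n\delta_n\eps_nx_n}_p .
\]

Now put $S_k=\sum_{i\le k}\zeta_i\gamma_i'$. The coefficient of $\eps_nx_n$ in $f_m'$ is $S_m$ if $\delta_n=1$. Otherwise it is $2S_{k-1}-S_k$, where $k$ is the first index with $\chi_{n,k}\ne\zeta_k$. By Lemma~\ref{lem:contr} and L\'evy's inequality,
\[
\|f_m'\|_p\lesssim\big\|\max_k|S_k|\big\|_p\bn{\sum_n\eps_nx_n}_p\lesssim\sqrt m\,\bn{\sum_n\eps_nx_n}_p .
\]
Since $\|f_m\|_p\le\beta\|f_m'\|_p$ by Remark~\ref{rem:simple}, we can take $m=\lceil C\beta^2\rceil$ with $C=C(p,r)$ large.
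\end{proof}

\begin{lemma}\label{lem:layer}
For every $s>0$,
\begin{equation}\label{eq:layer}
\bn{\sum_n\gamma_nx_n}_p^\rho\lesssim s^{\rho/2}\sum_{j\ge0}(j+1)^{1/2}\bn{\sum_n\delta_n^{js}\eps_nx_n}_p^\rho .
\end{equation}
In particular,
\begin{equation}\label{eq:GR}
\bn{\sum_n\gamma_nx_n}_p\lesssim\beta\bn{\sum_n\eps_nx_n}_p .
\end{equation}
\end{lemma}

\begin{proof}
Replace $\gamma_n$ by $\eps_n\gamma_n$ and write $\gamma_n=\sum_{j\ge0}\gamma_n\one_{\{t_{js}<|\gamma_n|\le t_{(j+1)s}\}}$. The $j$-th term is bounded in absolute value by $\sqrt{2(j+1)s}\,\one_{\{|\gamma_n|>t_{js}\}}$, and these indicators have the law of $(\delta_n^{js})$. So~\eqref{eq:layer} follows from the $\rho$-triangle inequality and Lemma~\ref{lem:contr}. For~\eqref{eq:GR} take $s=m$ and apply Lemma~\ref{lem:thin} $j$ times to the $j$-th term.
\end{proof}

\subsection{A two-sided comparison}

\begin{proposition}\label{prop:key}
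There is a constant $C=C(p,r)$ such that, with $K=(2\beta)^{C\beta^2}$, every adapted sequence $(d_n)_{n=1}^N$ in $L^p(\Omega;E)$ and its decoupled tangent sequence $(e_n)_{n=1}^N$ satisfy
\[
K^{-1}\bn{\sum_n\eps_ne_n}_p\le\bn{\sum_n\eps_nd_n}_p\le K\bn{\sum_n\eps_ne_n}_p .
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:standard} we may assume that~\eqref{eq:standard} holds. We begin with the right-hand inequality. Put
\[
A(u)=\bn{\sum_n\delta_n^u\eps_nd_n}_p,\qquad Q=\bn{\sum_n\eps_ne_n}_p .
\]
We have to show that $A(0)\le KQ$.

\emph{Step 1: a recursive inequality.} Fix $u\ge1$. Let $(U_n)$ and $(V_n)$ be independent copies of $(\xi_n)$ that are independent of $(\gamma_n)$. Put $\delta_n=\one_{\{|\gamma_n|>t_u\}}$ and realize the variables in~\eqref{eq:standard} as
\begin{equation}\label{eq:swap}
(\xi_n,\xi_n')=
\begin{cases}(U_n,V_n)&\text{if }\delta_n=1,\\ (V_n,U_n)&\text{if }\delta_n=0.\end{cases}
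\end{equation}
Conditionally on $(\gamma,\eps)$, all the $\xi_n$ and $\xi_n'$ are independent with the prescribed law. Hence $(d_n,e_n)_n$ has the correct law and is independent of $(\gamma,\eps)$. Now define
\[
v_n:=\eps_nF_n(\xi_{<n},U_n)=\eps_n\big(\delta_nd_n+(1-\delta_n)e_n\big).
\]
The first expression shows that $v_n$ is measurable for $\cG_{n-1}=\sigma(U,V,\eps,\gamma_{<n})$. So $\sum_n\gamma_nv_n$ is a Gaussian transform. Apply Lemma~\ref{lem:contr} in the variables $\eps_n$ with the multipliers $t_u\delta_n/\gamma_n$, and then use Remark~\ref{rem:simple}. This gives
\[
t_uA(u)\lesssim\bn{\sum_n\gamma_nv_n}_p\le\beta\bn{\sum_n\gamma_n'v_n}_p .
\]
By~\eqref{eq:layer}, \eqref{eq:GR} and Lemma~\ref{lem:contr} we have, for every $s>0$,
\begin{align*}
\bn{\sum_n\gamma_n'v_n}_p^\rho
&\le\bn{\sum_n\gamma_n'\delta_nd_n}_p^\rho+\bn{\sum_n\gamma_n'(1-\delta_n)e_n}_p^\rho\\
&\lesssim s^{\rho/2}\sum_{j\ge0}(j+1)^{1/2}A(u+js)^\rho+\beta^\rho Q^\rho .
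\end{align*}
Take $s=\theta u$ and recall that $t_u\gtrsim\sqrt u\ge1$. We obtain a constant $C_1=C_1(p,r)$ such that for all $u\ge1$ and $\theta>0$,
\begin{equation}\label{eq:rec}
A(u)^\rho\le C_1(\beta^2\theta)^{\rho/2}\sum_{j\ge0}(j+1)^{1/2}A\big((1+j\theta)u\big)^\rho+C_1\beta^{2\rho}Q^\rho .
\end{equation}

\emph{Step 2: the choice of $u$.} Choose $\theta\in(0,1]$ such that $\theta\eqsim\beta^{-2}$ and
\[
C_1(\beta^2\theta)^{\rho/2}\sum_{j\ge0}(j+1)^{-3/2}\le\tfrac12 .
\]
Put $\alpha=2/(\rho\theta)$ and $\psi(u)=u^\alpha A(u)$. The function $\psi$ is continuous, because $A(u)^p$ is a polynomial in $2^{-u}$. By Lemma~\ref{lem:thin} we have $A(u+m)\le\frac12A(u)$. For $u\ge2\alpha m$ this gives $\psi(u+m)\le\frac12\mathrm e^{1/2}\psi(u)\le\psi(u)$. Therefore $\psi$ attains its maximum over $[1,\infty)$ at a point $u_*\le3\alpha m$. By maximality and Bernoulli's inequality,
\[
A\big((1+j\theta)u_*\big)^\rho\le(1+j\theta)^{-2/\theta}A(u_*)^\rho\le(1+j)^{-2}A(u_*)^\rho .
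\]
Thus for $u=u_*$ the first term on the right of~\eqref{eq:rec} is at most $\frac12A(u_*)^\rho$, which is finite. Hence $A(u_*)\lesssim\beta^2Q$. Since $(1-\delta_n^1)$ has the law of $(\delta_n^1)$, we conclude that
\[
A(0)\le2^{1/\rho}A(1)\le2^{1/\rho}u_*^\alpha A(u_*)\lesssim(3\alpha m)^\alpha\beta^2Q .
\]
As $\alpha\lesssim\beta^2$, $m\lesssim\beta^2$ and $\beta\ge1$, this proves the right-hand inequality.

For the left-hand inequality, interchange the two cases in~\eqref{eq:swap}. Then $v_n=\eps_nF_n(\xi_{<n},U_n)$ is still $\cG_{n-1}$-measurable, and it now equals $\eps_n(\delta_ne_n+(1-\delta_n)d_n)$. The argument applies with the roles of $(d_n)$ and $(e_n)$ exchanged.
\end{proof}

\section{Decoupling II: the characterization}\label{sec:main}

\subsection{From Gaussian to Rademacher transforms}

To remove the signs in Proposition~\ref{prop:key} we need to control Rademacher transforms. In a Banach space one would average out the moduli $|\gamma_n|$ by Jensen's inequality. For $r<1$ we use a coupling instead.

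\begin{lemma}\label{lem:six}
We have $\DR_p(E)\lesssim\DG_p(E)^2$.
\end{lemma}

\begin{proof}
We first write a random sign $\eta$ as a sum of six dependent standard Gaussian variables. The standard Gaussian density $\varphi$ exceeds $\frac16$ on $[-1,1]$. Let $\eta,I,U,Y$ be independent, where $I$ is uniform on $\{1,2,3\}$, $U$ is uniform on $[0,1]$, and $Y$ has density $\frac32(\varphi-\frac16\one_{[-1,1]})$. For $i=1,2,3$ put
\[
(a_i,b_i)=
\begin{cases}(U-\one_{\{\eta=-1\}},\,U-\one_{\{\eta=1\}})&\text{if }I=i,\\ (Y,Y)&\text{if }I\ne i.\end{cases}
\]
Given $I=i$, both $a_i$ and $b_i$ are uniform on $[-1,1]$. Hence each of them has density $\varphi$. Moreover, $\eta=\sum_{i=1}^3(a_i-b_i)$.

Take independent copies of the vector $(\eta,a,b)$, indexed by $n$, and the filtration that they generate. A simple Rademacher transform $\sum_n\eta_nv_n$ is then a sum of six Gaussian transforms with coefficients $\pm v_n$. If $\beta=\DG_p(E)<\infty$, then Remark~\ref{rem:simple} and~\eqref{eq:GR} give
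\[
\bn{\sum_n\eta_nv_n}_p\le6^{1/\rho}\beta\bn{\sum_n\gamma_n'v_n}_p\lesssim\beta^2\bn{\sum_n\eps_nv_n}_p.\qedhere
\]
\end{proof}

\subsection{Necessary and sufficient conditions for stochastic integration}

We can now prove the main result. The implication \ref{it:dec}$\Rightarrow$\ref{it:ext} is the content of~\cite[Theorems~5.13 and~5.16]{CCV}. For Banach spaces the equivalence of~\ref{it:PW}, \ref{it:G} and~\ref{it:BDG} is known, see~\cite{CG,Ver}.

\begin{theorem}\label{thm:main}
For a separable $r$-Banach space $E$ the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{it:dec} $E$ satisfies the decoupling inequality.
\item\label{it:PW} $\DR_p(E)<\infty$ for some (equivalently, for all) $p\in(0,\infty)$.
\item\label{it:G} $\DG_p(E)<\infty$ for some (equivalently, for all) $p\in(0,\infty)$.
\item\label{it:BDG} $B_p(E)<\infty$ for some (equivalently, for all) $p\in(0,\infty)$.
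\item\label{it:ext} For all $T$, $H$, $\F$, $W_H$ and $p\in[0,\infty)$, the map $R_\Phi\mapsto\Phi\cdot W_H$ extends to a continuous linear map
\[
L^p_\F(\Omega;\gamma(L^2(0,T;H),E))\to L^p(\Omega;C([0,T];E)).
\]
\item\label{it:weak} Let $W$ be a real Brownian motion on $[0,1]$ with its augmented natural filtration. If $\Phi_j$ are adapted elementary processes such that $R_{\Phi_j}\to0$ in $L^\infty(\Omega;\gamma(L^2(0,1),E))$, then $\Phi_j\cdot W(1)\to0$ in probability.
\end{enumerate}
Moreover, for every $p\in(0,\infty)$ there is a constant $C=C(p,r)$ such that, with $\beta=\DG_p(E)$,
\begin{equation}\label{eq:main}
B_p(E)\eqsim\beta\le\DR_p(E)\le D_p(E)\le(2\beta)^{C\beta^2}.
\end{equation}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:easy} and Corollary~\ref{cor:extra}, only the last inequality in~\eqref{eq:main} needs a proof. Let $\beta<\infty$. By Lemma~\ref{lem:standard} it suffices to consider a standard pair~\eqref{eq:standard}.

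We first symmetrize in the usual way (cf.~\cite{MS}). Let $(U_n)$ and $(V_n)$ be independent copies of $(\xi_n)$, and let $(\eta_n)$ be an independent Rademacher sequence. Realize $(\xi_n,\xi_n')$ as $(U_n,V_n)$ if $\eta_n=1$ and as $(V_n,U_n)$ if $\eta_n=-1$. Then $d_n-e_n=\eta_nv_n$, where
\[
v_n=F_n(\xi_{<n},U_n)-F_n(\xi_{<n},V_n)
\]
is measurable for $\sigma(U,V,\eta_{<n})$. By Lemma~\ref{lem:six} and Remark~\ref{rem:simple},
\[
\bn{\sum_n(d_n-e_n)}_p\lesssim\beta^2\bn{\sum_n\eps_nv_n}_p=\beta^2\bn{\sum_n\eps_n(d_n-e_n)}_p .
\]
Let $(\xi_n^1)$ and $(\xi_n^2)$ be two further independent copies of $(\xi_n)$, and put $e_n^i=F_n(\xi_{<n},\xi_n^i)$. Then $(d_n-e_n,\,e_n^1-e_n^2)$ is a standard pair built on the variables $(\xi_n,\xi_n')$ and $(\xi_n^1,\xi_n^2)$. Given $(\xi_n)$, the differences $e_n^1-e_n^2$ are independent and symmetric. So Proposition~\ref{prop:key} yields
\[
\bn{\sum_n\eps_n(d_n-e_n)}_p\le K\bn{\sum_n\eps_n(e^1_n-e^2_n)}_p
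=K\bn{\sum_n(e^1_n-e^2_n)}_p\le2^{1/\rho}K\bn{\sum_ne_n}_p .
\]
Hence $\|\sum_nd_n\|_p\lesssim\beta^2K\|\sum_ne_n\|_p$, and~\eqref{eq:main} follows after enlarging $C$.

By~\eqref{eq:main} and Corollary~\ref{cor:extra}, each of~\ref{it:dec}--\ref{it:BDG} is equivalent to $\kG(E)<\infty$. As noted above, \ref{it:dec} implies~\ref{it:ext}, and~\ref{it:ext} clearly implies~\ref{it:weak}. Suppose finally that $\kG(E)=\infty$. For every $j$ there is then a simple Gaussian transform with $\E'\|f_N'\|\le1/j$ everywhere and $\P(\|f_N\|>1)>\frac12$. We realize it as $\Phi_j\cdot W(1)$. By~\eqref{eq:gamma}, condition~\ref{it:weak} fails.
\end{proof}

\subsection{The randomized UMD property}

Let $E$ be a Banach space and $1<p<\infty$. Following~\cite{Gar90}, $E$ has the property $\mathrm{UMD}^-$ if there is a constant $\beta^-$ such that
\begin{equation}\label{eq:UMDminus}
\bn{\sum_nd_n}_p\le\beta^-\bn{\sum_n\eps_nd_n}_p
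\end{equation}
for all finite martingale difference sequences in $L^p(\Omega;E)$.

\begin{corollary}
For a separable Banach space $E$ and $1<p<\infty$ the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $E$ has the property $\mathrm{UMD}^-$.
\item Inequality~\eqref{eq:UMDminus} holds for all Paley--Walsh martingales.
\item $E$ satisfies the decoupling inequality.
\end{enumerate}
In this case one can take $\beta^-=(2\beta)^{C\beta^2}$, where $\beta=\DG_p(E)$ and $C=C(p)$.
\end{corollary}

\begin{proof}
Clearly (i) implies (ii). Assertion (ii) says that $\DR_p(E)<\infty$, so it implies (iii) by Theorem~\ref{thm:main}. Assume (iii) and let $(d_n)$ be a martingale difference sequence. Its decoupled tangent sequence $(e_n)$ is conditionally independent and conditionally centered. By symmetrization and the left-hand inequality in Proposition~\ref{prop:key},
\[
\bn{\sum_ne_n}_p\le2\bn{\sum_n\eps_ne_n}_p\le2K\bn{\sum_n\eps_nd_n}_p .
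\]
Thus~\eqref{eq:UMDminus} holds with $\beta^-=2KD_p(E)$, and~\eqref{eq:main} gives the stated bound.
\end{proof}

\section{Optimality of the bound}\label{sec:sharp}

Our aim in this section is to show that the last estimate in~\eqref{eq:main} cannot be improved, even for Banach lattices and even if $\DG_p(E)$ is replaced by the larger constant $\DR_p(E)$. Together with Theorem~\ref{thm:main}, this proves~\eqref{eq:extremal}.

\begin{theorem}\label{thm:sharp}
For every $p\in(0,\infty)$ there are $c_p,\beta_p>0$ with the following property. For each $\beta\ge\beta_p$ there is a finite-dimensional Banach lattice $E$ such that
\[
\DR_p(E)\le\beta\qquad\text{and}\qquad D_p(E)\ge\beta^{\,c_p\beta^2}.
\]
\end{theorem}

\noindent\textbf{Notation.}
In the rest of this section the implied constants are absolute. The absolute constants $K_0$, $K_1$ and $K_2$ are those of Appendix~\ref{app}.

\subsection{A lattice on a tree}

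Let $q\ge9$ be a perfect square and put $L=q^2-q^{3/2}$. For $a\in\{0,\dots,L\}$ define
\[
u_a=q^2-a,\qquad s_a=\lfloor u_a/q\rfloor,\qquad w_a=(q^2/u_a)^q .
\]
Since $q^{3/2}\le u_a\le q^2$, we have
\begin{equation}\label{eq:par1}
3\le s_a\le q,\qquad u_a\le2qs_a,\qquad 1=w_0\le w_a\le w_L=q^{q/2}\le2^{q^{3/2}}\le2^{u_a}.
\end{equation}
For $0\le b\le a$ we have $w_a/w_b=(1+(a-b)/u_a)^q$, and hence
\begin{equation}\label{eq:par2}
w_a\le\mathrm e^{(a-b)/s_a}w_b\le2^{(a-b)/2}w_b .
\end{equation}

For $M\in\N$ let $\cT$ be the set of words of length $1,\dots,2^L$ in the alphabet $\{1,\dots,M\}$. We write $t\preceq t'$ if $t$ is an initial segment of $t'$. A \emph{chain} is a nonempty totally ordered subset of $\cT$; it may have gaps. For $x\in\R^\cT$ and a chain $J$ put
\[
[x]_J=\max\Big\{w_a2^{-a}\sum_{t\in I}|x(t)|\colon 0\le a\le L,\ I\subseteq J,\ |I|=2^a\Big\}.
\]
Let $E_{q,M}$ be $\R^\cT$ with the lattice norm
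\[
\|x\|=\|x\|_\circ+2^{-q^2}\|x\|_{\ell^1},\qquad\|x\|_\circ=\max\Big(\sum_i[x]_{J_i}^q\Big)^{1/q},
\]
where the maximum runs over all families $(J_i)$ of pairwise disjoint chains. The sum over disjoint chains is modelled on the James tree space~\cite{Jam}.

\begin{proposition}\label{prop:lower}
If $M$ is large enough, depending on $p$ and $q$, then $D_p(E_{q,M})\ge q^{q/2}2^{-q-1}$.
\end{proposition}

\begin{proof}
Let $N=2^L$, and let $\xi_1,\xi_1',\dots,\xi_N,\xi_N'$ be independent and uniform on $\{1,\dots,M\}$. Let $d_n$ be the unit vector at the word $(\xi_{<n},\xi_n)$, and let $e_n$ be the unit vector at $(\xi_{<n},\xi_n')$. Then $\sum_nd_n$ is the indicator of a chain with $2^L$ elements, so its norm is at least $w_L=q^{q/2}$.

With probability at least $1-N/M$ we have $\xi_n'\ne\xi_n$ for all $n$. In that case every chain contains at most one of the words $(\xi_{<n},\xi_n')$. Since $w_a2^{-a}\le1$ by~\eqref{eq:par2}, we get $\|\sum_ne_n\|\le N^{1/q}+1\le2^q+1$. In every case $\|\sum_ne_n\|\le2N$. Hence $\|\sum_ne_n\|_p\le2^{q+1}$ for large $M$.
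\end{proof}

\subsection{Paley--Walsh martingales in the lattice}

\begin{proposition}\label{prop:upper}
For all $M$ we have $\kR(E_{q,M})\lesssim\sqrt q$.
\end{proposition}

For the proof, fix a simple Rademacher transform in $E_{q,M}$. We write $f=\sum_{n\le N}\eta_nv_n$ and $f'=\sum_{n\le N}\eta_n'v_n$ for its final values and assume that $\E'\|f'\|\le1$ everywhere. By Markov's inequality it suffices to show that $\E\|f\|\lesssim\sqrt q$.

By Jensen's inequality, all families of pairwise disjoint chains satisfy
\begin{equation}\label{eq:Jensen}
\sum_i\big(\E'[f']_{J_i}\big)^q\le1 .
\end{equation}
Put $v(t)=(v_n(t))_{n\le N}\in\R^N$ and $S(t)=\|v(t)\|_{\ell^2}$. By~\eqref{eq:Khin} and the definition of the norm,
\begin{equation}\label{eq:S}
S(t)\le2\,\E'|f'(t)|\le2,\qquad\sum_{t\in\cT}S(t)\le2^{q^2+1}.
\end{equation}

We decompose $f$ separately for each chain length $2^a$. Fix $a\in\{0,\dots,L\}$ and abbreviate
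\[
s=s_a,\qquad u=u_a,\qquad b=\max\{a-2s,0\},\qquad k=2^b,\qquad\lambda=16K_1\sqrt u .
\]
By~\eqref{eq:par2}, $w_a\le\mathrm e^2w_b$. With the norm $|\cdot|_s$ from~\eqref{eq:snorm}, put
\[
S_n(t)=\big|(v_1(t),\dots,v_n(t),0,\dots,0)\big|_s .
\]
This quantity depends only on $\eta_{<n}$, is nondecreasing in $n$, and is at most $S(t)$. For $j\in\Z$ let
\[
A_j=\{t\in\cT\colon S_N(t)>2^j\},\qquad
\Delta_j(t)=\sum_n\one_{\{2^j<S_n(t)\le2^{j+1}\}}\eta_nv_n(t).
\]
Then $f=\sum_j\Delta_j$, the function $\Delta_j$ vanishes outside $A_j$, and $A_j=\emptyset$ for $j\ge1$.

For $t\in A_j$ let $\tau_j(t)=\min\{n\colon S_n(t)>2^j\}$. Let $G_j$ be the set of those $t\in A_j$ that are the least element of a chain $I$ with
\[
|I|=k\qquad\text{and}\qquad S_{\tau_j(t)}(t')>2^{j-1}\quad\text{for all }t'\in I .
\]
Put $Z_j=A_j\setminus G_j$. The point of this splitting is that $G_j$ is small, while on $Z_j$ the process $f'$ has many well separated coordinates along each chain. We have
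\begin{equation}\label{eq:split}
|f|\le|g_a|+h_a+\lambda z_a,
\end{equation}
where
\[
g_a=\sum_j\one_{G_j}\Delta_j,\qquad h_a=\sum_j|\Delta_j|\one_{\{|\Delta_j|>\lambda2^j\}},\qquad z_a=\sum_j2^j\one_{Z_j}.
\]
The next three lemmas treat these three terms.

\begin{lemma}\label{lem:g}
We have $\big(w_a^q2^{-a}\,\E\|g_a\|_{\ell^q}^q\big)^{1/q}\lesssim\sqrt q$.
\end{lemma}

\begin{proof}
For fixed $t$ we have $g_a(t)=\sum_n\eta_ny_n$ with
\[
y_n=v_n(t)\sum_j\one_{\{2^j<S_n(t)\le2^{j+1},\ t\in G_j\}}.
\]
If $S_n(t)>2^j$, then $\tau_j(t)\le n$, and $v_1,\dots,v_n$ determine whether $t\in G_j$. So $y_n$ depends only on $\eta_{<n}$. Moreover, $|y|_s\le\sum_j2^{j+1}\one_{G_j}(t)\le4\sup_j2^j\one_{G_j}(t)$. Since $q\ge s$, estimate~\eqref{eq:pred} gives
\begin{equation}\label{eq:g1}
\E\|g_a\|_{\ell^q}^q\le(4K_1\sqrt q)^q\,\E\sum_j2^{jq}|G_j| .
\end{equation}

Every element of $G_j$ is the least element of a chain in $A_{j-1}$ with $k$ elements. By Lemma~\ref{lem:chains}, $A_{j-1}$ contains at least $|G_j|/(2k)$ disjoint chains $J$ with $k=2^b$ elements. Each of them satisfies $\E'[f']_J\ge w_b2^{j-2}$ by~\eqref{eq:S}. So~\eqref{eq:Jensen} yields
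\[
2^{jq}|G_j|\le2k(4/w_b)^q\le2^{a+1}(4\mathrm e^2/w_a)^q .
\]
We use this bound for $-q^2<j\le0$. For the remaining $j$ we use $|G_j|\le|A_j|\le2^{q^2+1-j}$, which follows from~\eqref{eq:S}. By~\eqref{eq:par1} and $q\ge9$,
\[
\sum_{j\le-q^2}2^{jq}|G_j|\le2^{2q^2+2-q^3}\le2^{-q^{5/2}}\le w_a^{-q}.
\]
Altogether $\sum_j2^{jq}|G_j|\le(q^2+1)2^{a+1}(4\mathrm e^2/w_a)^q$. Insert this into~\eqref{eq:g1} and take $q$-th roots.
\end{proof}

\begin{lemma}\label{lem:h}
We have $w_a2^{-a}\,\E\|h_a\|_{\ell^1}\lesssim\sqrt{u_a}\,2^{-u_a}$.
\end{lemma}

\begin{proof}
The coefficient sequence $y$ of $\Delta_j(t)$ satisfies $|y|_s\le2^{j+1}\one_{A_j}(t)$. By~\eqref{eq:pred} with exponent $u\ge s$,
\[
\E\big[|\Delta_j(t)|\one_{\{|\Delta_j(t)|>\lambda2^j\}}\big]\le(\lambda2^j)^{1-u}\,\E|\Delta_j(t)|^u\le\lambda2^j8^{-u}\,\P(t\in A_j).
\]
Since $\sum_j2^j\one_{A_j}\le2S$, summation over $j$ and $t$ and~\eqref{eq:S} give $\E\|h_a\|_{\ell^1}\le\lambda8^{-u}2^{q^2+2}$. Finally, $w_a2^{q^2-a}\le4^u$ by~\eqref{eq:par1}.
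\end{proof}

\begin{lemma}\label{lem:z}
For every value of $(\eta_n)$ and every chain $J$ with $|J|=2^a$,
\[
w_a2^{-a}\sum_{t\in J}z_a(t)\lesssim s_a^{-1/2}\,\E'[f']_J .
\]
\end{lemma}

\begin{proof}
Put $\Gamma=\E'[f']_J$. If $b=0$, then $k=1$ and all $Z_j$ are empty. If $\Gamma=0$, then $z_a=0$ on $J$. So let $b=a-2s>0$ and $\Gamma>0$. With
\[
\pi_j=2^{-a}|Z_j\cap J|\in[0,1],\qquad x_j=2^jw_a/\Gamma,
\]
we have to show that $\sum_jx_j\pi_j\lesssim s^{-1/2}$. We claim that
\begin{gather}
x_j^2\pi_j\le8\quad\text{for all }j,\label{eq:z1}\\
x_j\le2\mathrm e^2K_2\,s^{-1/2}\quad\text{whenever }\pi_j\ge2^{1-s}.\label{eq:z2}
\end{gather}
These two claims suffice, because $x_{j+1}=2x_j$. Indeed, by~\eqref{eq:z2} the indices with $\pi_j\ge2^{1-s}$ contribute at most $4\mathrm e^2K_2s^{-1/2}$. By~\eqref{eq:z1} the other indices contribute at most
\[
\sum_j\min\{2^{1-s}x_j,\,8/x_j\}\lesssim2^{-s/2}\le s^{-1/2}.
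\]

To prove~\eqref{eq:z1}, let $\pi_j>0$ and choose a subset of $Z_j\cap J$ with $2^l>\frac12|Z_j\cap J|$ elements. By~\eqref{eq:S} and~\eqref{eq:par2},
\[
\Gamma\ge w_l2^{j-1}\ge w_a2^{(l-a)/2}2^{j-1}\ge w_a(\pi_j/2)^{1/2}2^{j-1}.
\]

To prove~\eqref{eq:z2}, join two elements $t\prec t'$ of $Z_j\cap J$ by an edge if $S_{\tau_j(t)}(t')>2^{j-1}$. Since $t\notin G_j$, it is joined to fewer than $k$ larger elements. Going through $Z_j\cap J$ from its largest to its smallest element, we can therefore color it with $k$ colors in such a way that joined elements have different colors. If $t\prec t'$ have the same color, then restriction to the first $\tau_j(t)$ coordinates shows that
\[
|v(t)-v(t')|_s\ge S_{\tau_j(t)}(t)-S_{\tau_j(t)}(t')>2^{j-1}.
\]
Cut each color class into blocks of $2^s$ elements. In total, fewer than $k2^s$ elements are left over. If $\pi_j\ge2^{1-s}$, then $|Z_j\cap J|\ge2k2^s$, so we obtain at least $k$ disjoint blocks $I_1,\dots,I_k$. By Lemma~\ref{lem:Sudakov},
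\[
\E'\max_{t\in I_i}|f'(t)|\ge K_2^{-1}\sqrt s\,2^{j-1},\qquad1\le i\le k .
\]
Selecting from each block a point at which $|f'|$ is maximal gives a subset of $J$ with $k=2^b$ elements. Hence
\[
\Gamma\ge\frac{w_b}{k}\sum_{i=1}^k\E'\max_{t\in I_i}|f'(t)|\ge\mathrm e^{-2}w_aK_2^{-1}\sqrt s\,2^{j-1},
\]
which is~\eqref{eq:z2}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Fix a value of $(\eta_n)$. There are pairwise disjoint chains $J_i$ with $|J_i|=2^{a_i}$ such that
\[
\|f\|_\circ^q=\sum_i\Big(w_{a_i}2^{-a_i}\sum_{t\in J_i}|f(t)|\Big)^q .
\]
On $J_i$ we use~\eqref{eq:split} with $a=a_i$. We apply H\"older's inequality to the first term and Lemma~\ref{lem:z} to the third, noting that $\lambda s^{-1/2}\lesssim\sqrt q$ by~\eqref{eq:par1}. This gives
\[
\|f\|_\circ\lesssim\Big(\sum_{a=0}^Lw_a^q2^{-a}\|g_a\|_{\ell^q}^q\Big)^{1/q}
+\sum_{a=0}^Lw_a2^{-a}\|h_a\|_{\ell^1}
+\sqrt q\,\Big(\sum_i\big(\E'[f']_{J_i}\big)^q\Big)^{1/q}.
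\]
By Lemma~\ref{lem:g} and Jensen's inequality, the first term has expectation $\lesssim(L+1)^{1/q}\sqrt q\lesssim\sqrt q$. By Lemma~\ref{lem:h} the second has expectation $\lesssim1$, since the $u_a$ are distinct positive integers. The third is at most $\sqrt q$ by~\eqref{eq:Jensen}. Finally, \eqref{eq:Hit} with exponent $1$ gives $2^{-q^2}\E\|f\|_{\ell^1}\le K_02^{-q^2}\E\|f'\|_{\ell^1}\le K_0$. Hence $\E\|f\|\lesssim\sqrt q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
By Corollary~\ref{cor:extra} and Proposition~\ref{prop:upper} there is a constant $C_p$ such that $\DR_p(E_{q,M})\le C_p\sqrt q$ for all $q$ and $M$. For large $\beta$ let $q$ be the largest perfect square with $C_p\sqrt q\le\beta$, so that $q\ge\beta^2/(2C_p)^2$. Now apply Proposition~\ref{prop:lower}.
\end{proof}

A simpler tree norm shows that finite cotype does not suffice for stochastic integration, even in Banach lattices. This rules out a possibility raised in the introduction of~\cite{CV11}.

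\begin{example}
Let $E$ be the completion of the finitely supported functions on the set of nonempty words over $\N$ under the norm given by
\[
\|x\|^2=\sup\sum_i\Big(\sum_{t\in J_i}|x(t)|\Big)^2,
\]
where $(J_i)$ runs over the families of pairwise disjoint chains. For disjointly supported $x$ and $y$ we have $\|x+y\|^2\ge\|x\|^2+\|y\|^2$. So $E$ is a Banach lattice with a lower $2$-estimate, and therefore has cotype $2+\delta$ for every $\delta>0$ by~\cite[Section~1.f]{LTz}. The sequences from the proof of Proposition~\ref{prop:lower}, with arbitrary $N$, satisfy $\|\sum_nd_n\|=N$, while $\|\sum_ne_n\|_p\to\sqrt N$ as $M\to\infty$. Hence $D_p(E)=\infty$, and all conditions of Theorem~\ref{thm:main} fail for $E$.
\end{example}

\appendix

\section{Scalar Rademacher sums and a lemma on trees}\label{app}

\subsection{Rademacher sums}

For $y\in\R^N$ write $X_y=\sum_n\eps_ny_n$. The Khintchine and Bonami inequalities (see~\cite[Chapter~3]{dlPG}) state that
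\begin{equation}\label{eq:Khin}
\|y\|_{\ell^2}\le2\,\E|X_y|,\qquad
\|X_y\|_P\le\Big(\frac{P-1}{s-1}\Big)^{1/2}\|X_y\|_s\quad\text{for }2\le s\le P<\infty .
\end{equation}
For $s\ge2$ we define
\begin{equation}\label{eq:snorm}
|y|_s=s^{-1/2}\|X_y\|_s .
\end{equation}
This is a norm on $\R^N$ which does not increase when coordinates are replaced by zero. It satisfies $|y|_s\le\min\{\|y\|_{\ell^2},\,s^{-1/2}\|y\|_{\ell^1}\}$.

Hitczenko~\cite{Hit} proved that $K_0:=\sup_{1\le P<\infty}D_P(\R)$ is finite. Thus, if $(\eta_n)$ is a Rademacher sequence and each $y_n$ is a real function of $\eta_{<n}$, then
\begin{equation}\label{eq:Hit}
\bn{\sum_n\eta_ny_n}_P\le K_0\bn{\sum_n\eps_ny_n}_P,\qquad1\le P<\infty .
\end{equation}
Combining this with~\eqref{eq:Khin} and putting $K_1=\sqrt2K_0$, we obtain
\begin{equation}\label{eq:pred}
\E\Big|\sum_n\eta_ny_n\Big|^P\le(K_1\sqrt P)^P\,\E|y|_s^P,\qquad2\le s\le P<\infty .
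\end{equation}

The next lemma is a known reformulation of Talagrand's Sudakov minoration for Rademacher processes.

\begin{lemma}\label{lem:Sudakov}
There is an absolute constant $K_2$ with the following property. Let $s\ge2$ be an integer, let $\delta>0$, and let $Y\subseteq\R^N$ consist of $2^s$ vectors such that $|y-y'|_s>\delta$ for all distinct $y,y'\in Y$. Then $\E\max_{y\in Y}|X_y|\ge K_2^{-1}\sqrt s\,\delta$.
\end{lemma}

\begin{proof}
Put $\Lambda=\E\max_{y\in Y}|X_y|>0$. By~\cite[Theorem~4.15]{LT} there is an absolute constant $C$ such that, for every $\theta>0$, the set $Y$ is covered by at most $\exp(C^2\Lambda^2/\theta^2)$ translates of $C\Lambda B_{\ell^1}+\theta B_{\ell^2}$. Here $B_{\ell^1}$ and $B_{\ell^2}$ are the unit balls. Take $\theta=2C\Lambda/\sqrt s$. Since $\mathrm e^{s/4}<2^s$, two distinct $y,y'\in Y$ lie in the same translate. Hence $\delta<|y-y'|_s\le2C\Lambda s^{-1/2}+2\theta=6C\Lambda s^{-1/2}$.
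\end{proof}

\subsection{Disjoint chains}

\begin{lemma}\label{lem:chains}
Let $G\subseteq A\subseteq\cT$ and $k\in\N$. Suppose that every $t\in G$ is the least element of a chain in $A$ with $k$ elements. Then $A$ contains at least $|G|/(2k)$ pairwise disjoint chains with $k$ elements.
\end{lemma}

\begin{proof}
For $t\in G$ extend the given chain to a chain $J_t$ that is maximal under inclusion among the chains in $A$ with least element $t$. Go through $G$ in order of nondecreasing word length, and select $t$ unless it belongs to the chain of an element selected before. The chains of the selected elements cover $G$.

These chains are pairwise disjoint. Indeed, suppose that $t$ is selected before $t'$ and that $t''\in J_t\cap J_{t'}$. Both $t$ and $t'$ are initial segments of $t''$, so $t\preceq t'\preceq t''$. Every element of $J_t$ is comparable with $t''$, and hence with $t'$. By maximality $t'\in J_t$, which contradicts the selection of $t'$.

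It remains to note that a chain with $n\ge k$ elements contains $\lfloor n/k\rfloor\ge n/(2k)$ disjoint chains with $k$ elements.
\end{proof}

\end{document}
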